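\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\Re e\,}
\newcommand{\im}{\Im m\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Invisible chimneys in a sound hard waveguide:\\[6pt] a proof without asymptotic expansions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
We consider time harmonic acoustic waves in a strip with sound hard walls, at a wavenumber for which only the piston mode propagates. Bonnet-Ben Dhia, Chesnel and Nazarov proved that three thin chimneys of suitable heights can be attached to the strip so that the reflection and transmission coefficients are exactly $R=0$ and $T=1$. We give a short, self-contained proof of this theorem. Separation of variables removes the chimneys and leaves a perturbation of the problem in the straight strip. Its main part is nonnegative and is controlled by the Dirichlet energy in three small squares. This one inequality takes the place of the boundary layers, the weighted estimates and the stability result used before. It also shows that the heights lie within $O(\eps)$ of half a wavelength, where $\eps$ is the width of the chimneys. We include a brief proof of the companion result that $T\ne1$ at low wavenumbers.

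\section{Introduction}

A piston wave sent through a locally perturbed acoustic waveguide is partly reflected and partly transmitted. Below the first positive threshold, the far field is described by two complex numbers $R$ and $T$, with
\begin{equation}\label{Energy}
|R|^2+|T|^2=1.
\end{equation}
The defect is \textit{perfectly invisible} if $R=0$ and $T=1$, that is, if the scattered field decays exponentially in both directions.

Small smooth deformations of sound hard walls can achieve $R=0$ \cite{BoNa13}, but that construction does not control the phase of $T$. Bonnet-Ben Dhia, Chesnel and Nazarov \cite{BCN} proved two results on this question. In a given geometry, $T=1$ is impossible at small wavenumbers. On the other hand, for every wavenumber $k\in(0;\pi)$, one obtains $T=1$ by adding to the unit strip three chimneys of small width $\eps$ and of heights $\pi/k+O(\eps^{1/2}|\ln\eps|)$. This construction is presented again in \cite[\S II.7]{Ches25}. Other approaches use long branches in symmetric guides \cite[\S6]{ChNP18}, \cite{ChPa18}. The one in \cite{ChPa18} needs only one, wide, branch. It relies on an asymptotic analysis in the length of that branch and assumes that a certain coupling coefficient is nonzero.

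In \cite{BCN}, the heights solve a fixed point equation in $\R^3$, and almost all the work goes into estimating its right hand side. One builds an approximate solution with boundary layers and logarithmic terms, solves a junction problem in a weighted space, and bounds the residual by Hardy and Kondratiev estimates. One then needs a stability estimate, uniform in $\eps$, for which the reader is referred to the literature on thin slots. Finally, a change of variables compares different heights.

Let us explain why these steps can be avoided. A chimney is a rectangle, so the field inside it is an explicit function of the trace on its mouth. On a fixed piece of the straight strip, the problem therefore reads
\[
(A+B-P)v=-(B-P)w^+.
\]
Here $w^+$ is the incident field, $v$ is the scattered field, and $A=\Id-K$, with $K$ compact, is the invertible operator of the straight strip. The operator $P$ comes from the piston modes of the chimneys and is small when the heights are close to $\pi/k$. The operator $B$ comes from their evanescent modes. We never compute its effect. We only use that it is nonnegative and bounded by the Dirichlet energy in the three squares of side $\eps$ under the mouths. This gives $\|BK\|\to0$, so stability follows from the identity
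\[
A+B=(\Id+B)A+BK.
\]
It also gives $\|Bw^+\|=O(\eps)$, so $B$ affects the far field only at order $\eps^2$.

The geometry, the fixed point equation and the final use of \eqref{Energy} are taken from \cite{BCN}. Eliminating rectangles by separation of variables is the classical mode matching method (see \cite{DeGr}, and \cite{JoTo06} for a variational study of thin slots). Composing with a compact operator to turn strong convergence into norm convergence is also a classical device \cite{Anse71}. What we contribute is the direct proof of the estimates. It uses no result from these works.

The article is organized as follows. Section \ref{SecSetting} fixes the notation. Section \ref{SecObstruction} proves the low wavenumber obstruction by the argument of \cite{BCN} (see also \cite[\S6]{ChNa16}), with a shorter computation. Section \ref{SecConstruction}, which is independent of Section \ref{SecObstruction}, constructs the invisible waveguides. The estimates it requires are proved in Section \ref{SecJustif}. The main result is Proposition \ref{PropMain}.

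\section{Setting}\label{SecSetting}

Let $\om\subset\R^{d-1}$, $d\ge2$, be a bounded connected Lipschitz open set, and put $\Om^0:=\R\times\om$, with points $z=(x,y)$. Let $\Om$ be a connected Lipschitz open set which agrees with $\Om^0$ outside a compact subset of $\{|x|<L\}$. We write $0=\lambda_0<\lambda_1\le\dots$ for the Neumann eigenvalues of $\om$ and $(\varphi_n)_{n\ge0}$ for a real orthonormal basis of eigenfunctions. Throughout, $0<k^2<\lambda_1$ and
\[
w^\pm:=e^{\pm ikx},\qquad \beta_0:=k,\qquad \beta_n:=i\sqrt{\lambda_n-k^2}\quad(n\ge1).
\]
A function is \textit{outgoing} if, for $\pm x\ge L$, it is a series in the modes $e^{\pm i\beta_nx}\varphi_n(y)$. The scattering problem is
\begin{equation}\label{Pb}
\begin{array}{|l}
\mbox{Find }u\in\mH^1_{\rm loc}(\overline\Om)\mbox{ such that }u_s:=u-w^+\mbox{ is outgoing and}\\[3pt]
\Delta u+k^2u=0\ \mbox{ in }\Om,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Om,
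\end{array}
\end{equation}
where $\nu$ is the outward normal and the equations are meant in the weak sense. As $x\to\pm\infty$, the field $u_s$ equals $s^\pm w^\pm$ up to a term which decays exponentially, together with its gradient. We set $R:=s^-$ and $T:=1+s^+$. By Green's formula, $\im\int_\om\partial_xu\,\overline u\,dy$ has the same value at $x=-L$ and at $x=L$. This is \eqref{Energy}.

\section{Obstruction at low wavenumbers}\label{SecObstruction}

Choose $\ell_-<\ell_+$ such that $\Om$ agrees with $\Om^0$ outside $\{\ell_-<x<\ell_+\}$ and such that $\Om_b:=\Om\cap\{\ell_-<x<\ell_+\}$ is connected and Lipschitz. Any large enough interval will do. Let $\mu_1>0$ be the best constant in the Poincar\'e inequality $\mu_1\|\psi\|^2_{\mL^2(\Om_b)}\le\|\nabla\psi\|^2_{\mL^2(\Om_b)}$ for functions with zero mean on both sections $\{\ell_\pm\}\times\om$.

\begin{proposition}\label{PropObstruction}
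If $\Om\ne\Om^0$, $0<k^2<\lambda_1$ and $k^2\le\mu_1$, then $T\ne1$.
\end{proposition}

\begin{proof}
Suppose that $T=1$. Then $R=0$ by \eqref{Energy}, so $u_s$ decays exponentially and has zero mean on each section with $x\le\ell_-$ or $x\ge\ell_+$. For large $\rho$, consider the Hermitian form
\[
q_\rho(f,g):=\int_{\Om\cap\{|x|<\rho\}}\nabla f\cdot\nabla\overline g-k^2f\overline g\,dz.
\]
Green's formula gives $q_\rho(u,g)=\big[\int_\om\partial_xu\,\overline g\,dy\big]_{x=-\rho}^{x=\rho}$. Hence $q_\rho(u,u_s)\to0$ as $\rho\to\infty$, and $q_\rho(u,w^+)=ik|\om|-ik|\om|=0$. Also $q_\rho(w^+,w^+)=0$, since the integrand vanishes. Thus $q_\rho(u_s,w^+)=0$ and $q_\rho(u_s,u_s)=q_\rho(u,u_s)\to0$. Using the Poincar\'e inequality in $\Om_b$ and on each section outside $\Om_b$, we get
\[
0=\int_\Om|\nabla u_s|^2-k^2|u_s|^2\,dz\ge(\mu_1-k^2)\|u_s\|^2_{\mL^2(\Om_b)}+(\lambda_1-k^2)\|u_s\|^2_{\mL^2(\Om\setminus\Om_b)}.
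\]
So $u_s$ vanishes outside $\Om_b$, and therefore in all of $\Om$ by analyticity. The weak form of \eqref{Pb} with $u=w^+$ now reads $ik\int_\Om\partial_x(w^+\psi)\,dz=0$ for all $\psi\in\mathscr C_0^\infty(\R^d)$. This says that the indicator function of $\Om$ does not depend on $x$. The Lipschitz sets $\Om$ and $\Om^0$ then agree up to a null set, hence are equal, a contradiction.
\end{proof}

\section{Construction of invisible waveguides}\label{SecConstruction}

\subsection{The geometry}

From now on $\Om^0=\R\times(0;1)$ and $k\in(0;\pi)$. Fix $x_1<x_2<x_3$ such that the matrix
\begin{equation}\label{DefM}
\mathbb M:=\begin{pmatrix}\cos(2kx_1)&\cos(2kx_2)&\cos(2kx_3)\\ \sin(2kx_1)&\sin(2kx_2)&\sin(2kx_3)\\1&1&1\end{pmatrix}
\end{equation}
is invertible. Three distinct points of a circle are never collinear, so this holds exactly when the numbers $e^{2ikx_m}$ are distinct. An example is $x_2=0$, $x_3=-x_1=\pi/(4k)$.

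Fix $L>1+\max|x_m|$, and let $\eps\in(0;1/2]$ be so small that the intervals $I_m:=(x_m-\eps/2;x_m+\eps/2)$ have disjoint closures. For $t\in\R^3$ with $|t|\le1$, we study \eqref{Pb} in
\begin{equation}\label{DefGeom}
\Om^\eps(t):=\Om^0\cup S_1\cup S_2\cup S_3,\qquad S_m:=I_m\times[1;1+h_m),\qquad h_m:=\frac{\pi+\arctan t_m}{k}.
\end{equation}
Note that $\tan(kh_m)=t_m$ and $kh_m>1$. We also introduce the fixed rectangle $D$ and the union $Q$ of the three squares under the mouths (see Figure \ref{Fig}):
\[
D:=(-L;L)\times(0;1),\qquad Q:=(I_1\cup I_2\cup I_3)\times(1-\eps;1).
\]
The letter $C$ denotes constants which depend only on $k$, $L$ and the $x_m$. The dependence of other objects on $\eps$ is left implicit.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!20] (-3,0) rectangle (3,1);
\foreach \a/\h/\m in {-1.4/2.2/1,0/2.4/2,1.4/2.3/3}{
\fill[gray!20] (\a-0.12,1) rectangle (\a+0.12,\h);
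\fill[gray!80] (\a-0.12,0.76) rectangle (\a+0.12,1);
\draw (\a-0.12,1)--(\a-0.12,\h)--(\a+0.12,\h)--(\a+0.12,1);
\node at (\a+0.4,1.7){\small $S_{\m}$};}
\draw (-3.6,0)--(3.6,0);
\draw (-3.6,1)--(-1.52,1) (-1.28,1)--(-0.12,1) (0.12,1)--(1.28,1) (1.52,1)--(3.6,1);
\draw[dashed] (-3,0)--(-3,1) (3,0)--(3,1);
\node at (-2.4,0.4){\small $D$};
\node at (-3,-0.2){\small $-L$};
\node at (3,-0.2){\small $L$};
\end{tikzpicture}
\caption{The waveguide $\Om^\eps(t)$. The three dark squares form $Q$.\label{Fig}}
\end{figure}

\subsection{Elimination of the chimneys}

Put $\alpha_n:=n\pi/\eps$. The functions $e_{m0}:=\eps^{-1/2}$ and $e_{mn}(x):=(2/\eps)^{1/2}\cos(\alpha_n(x-x_m+\eps/2))$, $n\ge1$, form an orthonormal basis of $\mL^2(I_m)$. For $\phi\in\mH^1(D)$, set
\[
\phi_{mn}:=\int_{I_m}\phi(x,1)\,e_{mn}(x)\,dx,\qquad \phi^\pm_n:=\int_0^1\phi(\pm L,y)\,\varphi_n(y)\,dy.
\]
The whole analysis rests on the following scale invariant trace inequality.

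\begin{lemma}\label{LemSquare}
For all $\phi\in\mH^1(D)$, we have $\displaystyle\sum_{m=1}^3\sum_{n\ge1}\alpha_n|\phi_{mn}|^2\le2\,\|\nabla\phi\|^2_{\mL^2(Q)}$.
\end{lemma}

\begin{proof}
Let $f(y):=\int_{I_m}\phi(x,y)e_{mn}(x)\,dx$. Integrating the derivative of $(y-1+\eps)|f|^2$ gives $|f(1)|^2\le\int_{1-\eps}^1\eps^{-1}|f|^2+2|f||f'|\,dy$. Since $\eps^{-1}\le\alpha_n$, it follows that
\[
\alpha_n|\phi_{mn}|^2\le2\int_{1-\eps}^1|f'|^2+\alpha_n^2|f|^2\,dy.
\]
Sum over $m$ and $n$, and use Parseval's identity for $\partial_x\phi$ and $\partial_y\phi$.
\end{proof}

For $n\ge1$, put $\gamma_n:=\sqrt{\alpha_n^2-k^2}$. We seek $u\in\mH^1(S_m)$ which solves the Helmholtz equation, satisfies the Neumann condition on the three walls, and agrees on the mouth with a given $\phi\in\mH^1(D)$. Since $\cos(kh_m)\ne0$, projecting on the $e_{mn}$ leaves only one possibility:
\begin{equation}\label{Series}
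u=\phi_{m0}\,\frac{\cos(k(1+h_m-y))}{\cos(kh_m)}\,e_{m0}+\sum_{n\ge1}\phi_{mn}\,\frac{\cosh(\gamma_n(1+h_m-y))}{\cosh(\gamma_nh_m)}\,e_{mn}(x).
\end{equation}
This series does converge in $\mH^1(S_m)$, by Lemma \ref{LemSquare}. Indeed, its terms are orthogonal, and the $n$-th profile $f(y)$ satisfies $\int_1^{1+h_m}|f'|^2+\gamma_n^2|f|^2\,dy=\gamma_n\tanh(\gamma_nh_m)\le\alpha_n$, while $1+\alpha_n^2\le2\gamma_n^2$. Integrating by parts in $y$, term by term, we obtain for all $\psi\in\mH^1(D\cup S_1\cup S_2\cup S_3)$
\begin{equation}\label{ChimneyForm}
\sum_{m=1}^3\int_{S_m}\nabla u\cdot\nabla\overline\psi-k^2u\overline\psi\,dz=b_t(\phi,\psi)-p_t(\phi,\psi),
\end{equation}
where
\[
b_t(\phi,\psi):=\sum_{m=1}^3\sum_{n\ge1}\gamma_n\tanh(\gamma_nh_m)\,\phi_{mn}\overline{\psi_{mn}},\qquad p_t(\phi,\psi):=k\sum_{m=1}^3t_m\,\phi_{m0}\overline{\psi_{m0}}.
\]

The regions $\pm x>L$ are eliminated in the usual way. An outgoing field $v$ satisfies $\pm\partial_xv=\sum_ni\beta_nv_n^\pm\varphi_n$ at $x=\pm L$, which leads to the form
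\[
a(v,\psi):=\int_D\nabla v\cdot\nabla\overline\psi-k^2v\overline\psi\,dz-i\sum_\pm\sum_{n\ge0}\beta_n\,v^\pm_n\overline{\psi^\pm_n}.
\]
Write $u=w^++v$ in $D$. As $w^+$ solves the Neumann problem in $\Om^0$, the weak form of \eqref{Pb} says that $a(v,\psi)$ plus the left hand side of \eqref{ChimneyForm} vanishes for all $\psi$. Test functions which vanish in $D$ force \eqref{Series} with $\phi=w^++v$. Moreover, every $\psi\in\mH^1(D)$ extends to the chimneys, for instance by \eqref{Series}. Thus \eqref{Pb} is equivalent to finding $v\in\mH^1(D)$ such that
\begin{equation}\label{Weak}
a(v,\psi)+(b_t-p_t)(w^++v,\psi)=0\qquad\mbox{for all }\psi\in\mH^1(D).
\end{equation}

We equip $\mH^1(D)$ with the inner product
\[
(\phi,\psi):=\int_D\nabla\phi\cdot\nabla\overline\psi+\phi\overline\psi\,dz+\sum_\pm\sum_{n\ge1}|\beta_n|\,\phi^\pm_n\overline{\psi^\pm_n}.
\]
Its norm $\|\cdot\|$ does not depend on $\eps$ or $t$, and is equivalent to the usual one by the trace theorem. Let $A$, $B_t$, $P_t$ be the operators representing $a$, $b_t$, $p_t$. The operator $E_t:=B_t-P_t$ is self-adjoint, and \eqref{Weak} becomes
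\begin{equation}\label{OpEq}
(A+E_t)\,v=-E_tw^+.
\end{equation}
Proposition \ref{PropEstimates} below shows that $A+E_t$ is invertible when $\eps$ and $|t|$ are small.

\subsection{An exact formula for the scattering coefficients}

Since $v_0^\pm=s^\pm e^{ikL}$, an integration by parts gives $a(v,w^\pm)=-2iks^\pm$. Taking $\psi=w^\pm$ in \eqref{Weak} and using \eqref{OpEq}, we find $2iks^\pm=-p_t(w^+,w^\pm)+r^\pm(t)$, with
\begin{equation}\label{DefRemainder}
r^\pm(t):=b_t(w^+,w^\pm)-\big((A+E_t)^{-1}E_tw^+,\,E_tw^\pm\big).
\end{equation}
The piston coefficients of $w^\pm$ on the mouths are $(w^\pm)_{m0}=\sqrt\kappa\,e^{\pm ikx_m}$, where
\[
\kappa:=\frac{4\sin^2(k\eps/2)}{k^2\eps}\in[\eps/2;\eps].
\]
Therefore
\begin{equation}\label{Coeffs}
2iks^-=-k\kappa\sum_{m=1}^3t_me^{2ikx_m}+r^-(t),\qquad 2iks^+=-k\kappa\sum_{m=1}^3t_m+r^+(t).
\end{equation}

\subsection{Choice of the heights}

By \eqref{Coeffs}, the conditions $s^-=0$ and $\im s^+=0$ hold together if and only if
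\begin{equation}\label{FixedPoint}
t=\mathscr F(t):=(k\kappa)^{-1}\,\mathbb M^{-1}\big(\re r^-(t),\ \im r^-(t),\ \re r^+(t)\big)^\top.
\end{equation}
According to Proposition \ref{PropEstimates}, for small $\eps$ and $\delta$ and for $|t|,|t'|\le\delta$,
\[
|\mathscr F(0)|\le C\eps,\qquad|\mathscr F(t)-\mathscr F(t')|\le C(\delta+\eps^{1/2})\,|t-t'|.
\]
Fix $\delta$ with $C\delta\le1/4$. For $\eps$ small enough, $\mathscr F$ is then $1/2$-Lipschitz and $|\mathscr F(0)|\le\delta/2$, so $\mathscr F$ is a contraction of the ball $|t|\le\delta$. Its unique fixed point $t^\eps$ satisfies $|t^\eps|\le2|\mathscr F(0)|\le C\eps$.

At $t=t^\eps$, we have $R=0$ and $T$ is real, so $T=\pm1$ by \eqref{Energy}. But \eqref{Coeffs} and Proposition \ref{PropEstimates} give $|T-1|=|s^+|\le C\eps^2$. Hence $T=1$ for small $\eps$. Conversely, any $t$ in the ball for which $R=0$ and $T=1$ solves \eqref{FixedPoint}. We have obtained the main result.

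\begin{proposition}\label{PropMain}
Let $k\in(0;\pi)$ and let $x_1<x_2<x_3$ be such that the matrix \eqref{DefM} is invertible. There are $\delta,\eps_1,C>0$ such that the following holds for every $\eps\in(0;\eps_1]$.

Problem \eqref{Pb} has a unique solution in $\Om^\eps(t)$ whenever $|t|\le\delta$. Exactly one of these waveguides, $\Om^\eps(t^\eps)$, satisfies $R=0$ and $T=1$, so that its scattered field decays exponentially at $\pm\infty$. Its chimneys have heights with $|h_m-\pi/k|\le C\eps$. In particular, it differs from $\Om^0$.
\end{proposition}

\begin{remark}
The iteration used for the computations in \cite{BCN} is $t\mapsto(1-\kappa/\eps)\,t+(\kappa/\eps)\mathscr F(t)$. Since $\kappa/\eps\in[1/2;1]$, this map is also a contraction of the ball $|t|\le\delta$, with fixed point $t^\eps$. So the convergence of that algorithm follows as well.
\end{remark}

\section{Justification of the estimates}\label{SecJustif}

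\begin{proposition}\label{PropEstimates}
There are $\eps_0,\delta_0\in(0;1/2]$ such that $A+E_t$ is invertible for $\eps\le\eps_0$ and $|t|\le\delta_0$. Moreover, for $\eps\le\eps_0$ and $|t|,|t'|\le\delta\le\delta_0$, the remainders \eqref{DefRemainder} satisfy
\[
|r^\pm(0)|\le C\eps^2,\qquad|r^\pm(t)-r^\pm(t')|\le C\eps\,(\delta+\eps^{1/2})\,|t-t'|.
\]
\end{proposition}

\begin{proof}
$\star$ \textit{Bounds for the perturbation.} The coefficient $\gamma_n\tanh(\gamma_nh_m)$ belongs to $[0;\alpha_n]$. So does its derivative with respect to $t_m$, because $\cosh^2s\ge s$ and $kh_m>1$ give
\[
\frac{\gamma_n^2}{k(1+t_m^2)\cosh^2(\gamma_nh_m)}\le\frac{\gamma_n}{kh_m}\le\alpha_n.
\]
Hence $B_t\ge0$. By Lemma \ref{LemSquare} and the Cauchy--Schwarz inequality,
\begin{equation}\label{BoundB}
\begin{aligned}
|b_t(\phi,\psi)|&\le2\,\|\nabla\phi\|_{\mL^2(Q)}\|\nabla\psi\|_{\mL^2(Q)},\\
|(b_t-b_{t'})(\phi,\psi)|&\le2\,|t-t'|\,\|\nabla\phi\|_{\mL^2(Q)}\|\nabla\psi\|_{\mL^2(Q)}.
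\end{aligned}
\end{equation}
The operator $P_t$ is linear in $t$. Since $\sum_m|\psi_{m0}|^2\le\int_{-L}^L|\psi(x,1)|^2\,dx\le C\|\psi\|^2$, it satisfies
\begin{equation}\label{BoundP}
\|P_t\phi\|\le C|t|\Big(\sum_{m=1}^3|\phi_{m0}|^2\Big)^{1/2}\le C|t|\,\|\phi\|.
\end{equation}
Now $\|\nabla w^\pm\|_{\mL^2(Q)}=\sqrt3\,k\eps$ and $\sum_m|(w^\pm)_{m0}|^2\le3\eps$. So \eqref{BoundB} and \eqref{BoundP} yield
\begin{equation}\label{BoundE}
\|E_t-E_{t'}\|\le C|t-t'|,\qquad\|E_0w^\pm\|\le C\eps,\qquad\|(E_t-E_{t'})w^\pm\|\le C\eps^{1/2}|t-t'|.
\end{equation}

\noindent$\star$ \textit{Stability.} We have $A=\Id-K$, where
\[
(K\phi,\psi)=(1+k^2)\int_D\phi\overline\psi\,dz+ik\sum_\pm\phi_0^\pm\overline{\psi_0^\pm}.
\]
The operator $K$ depends neither on $\eps$ nor on $t$, and is compact by Rellich's theorem. An element of $\ker A$ extends to an outgoing solution in $\Om^0$. Its coefficient on $\varphi_n$ solves $f''+\beta_n^2f=0$ on $\R$ and is a multiple of $e^{\pm i\beta_nx}$ for $\pm x\ge L$, so it is zero. By the Fredholm alternative, $A$ is invertible. Now write
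\[
A+E_t=(\Id+B_t)A+(B_tK-P_t).
\]
Because $B_t\ge0$, the first term has an inverse of norm at most $\|A^{-1}\|$. For the second term, we have $\|P_t\|\le C|t|$ by \eqref{BoundP}, and \eqref{BoundB} gives
\[
\|B_tK\|\le2\sup_{\|\phi\|\le1}\|\nabla(K\phi)\|_{\mL^2(Q)}.
\]
This supremum does not involve $t$. It tends to zero with $\eps$, since the functions $\nabla(K\phi)$ form a fixed relatively compact subset of $\mL^2(D)^2$ and $Q$ has area $3\eps^2$. So the second term has norm at most $1/(2\|A^{-1}\|)$ when $\eps\le\eps_0$ and $|t|\le\delta_0$, for suitable $\eps_0,\delta_0$. By the Neumann series, $G_t:=(A+E_t)^{-1}$ exists and $\|G_t\|\le2\|A^{-1}\|$.

\medskip
\noindent$\star$ \textit{The remainders.} At $t=0$, both terms of \eqref{DefRemainder} are $O(\eps^2)$, by \eqref{BoundB} and \eqref{BoundE}. Put $\eta:=\delta+\eps^{1/2}\in[\eps;2]$. For $|t|,|t'|\le\delta$, the bounds \eqref{BoundE} give
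\[
\|E_tw^\pm\|\le C\eps^{1/2}\eta,\qquad\|G_t-G_{t'}\|=\|G_t(E_{t'}-E_t)G_{t'}\|\le C|t-t'|.
\]
In \eqref{DefRemainder}, replace $t$ by $t'$ successively in $b_t$, in each of the two vectors $E_tw^+$ and $E_tw^\pm$, and in $G_t$. We get
\[
|r^\pm(t)-r^\pm(t')|\le C(\eps^2+\eps\eta+\eps\eta^2)\,|t-t'|\le C\eps\eta\,|t-t'|.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have recovered both main results of \cite{BCN}. The construction works for every $k\in(0;\pi)$, for all positions with $\mathbb M$ invertible and for all small widths. The bound on $h_m-\pi/k$ improves from $O(\eps^{1/2}|\ln\eps|)$ to $O(\eps)$.

The proof is short because the field near the junctions is never described. Such a description would still be needed to compute the coefficient of $\eps$ in the heights. We also used the rectangular shape of the chimneys in \eqref{Series}. The more general shapes suggested at the end of \cite{BCN}, and the case of several propagating modes, are not treated here.

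\begin{thebibliography}{9}

\bibitem{Anse71}
P.M. Anselone.
\newblock {\em Collectively compact operator approximation theory and applications to integral equations}.
\newblock Prentice-Hall, 1971.

\bibitem{BCN}
A.-S. Bonnet-Ben Dhia, L.~Chesnel, and S.A. Nazarov.
\newblock Perfect transmission invisibility for waveguides with sound hard walls.
\newblock {\em J. Math. Pures Appl.}, 111:79--105, 2018. arXiv:1609.07596.

\bibitem{BoNa13}
A.-S. Bonnet-Ben Dhia and S.A. Nazarov.
\newblock Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies.
\newblock {\em Acoust. Phys.}, 59(6):633--639, 2013.

\bibitem{Ches25}
L.~Chesnel.
\newblock A few techniques to achieve invisibility in waveguides.
\newblock Lecture notes, arXiv:2511.09172, 2025.

\bibitem{ChNa16}
L.~Chesnel and S.A. Nazarov.
\newblock Team organization may help swarms of flies to become invisible in closed waveguides.
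\newblock {\em Inverse Probl. Imaging}, 10(4):977--1006, 2016.

\bibitem{ChNP18}
L.~Chesnel, S.A. Nazarov, and V.~Pagneux.
\newblock Invisibility and perfect reflectivity in waveguides with finite length branches.
\newblock arXiv:1702.05007, 2017.

\bibitem{ChPa18}
L.~Chesnel and V.~Pagneux.
\newblock Simple examples of perfectly invisible and trapped modes in waveguides.
\newblock {\em Quart. J. Mech. Appl. Math.}, 71(3):297--315, 2018.

\bibitem{DeGr}
A.~Delitsyn and D.S. Grebenkov.
\newblock Mode matching methods for spectral and scattering problems.
\newblock arXiv:1711.03277, 2017.

\bibitem{JoTo06}
P.~Joly and S.~Tordeux.
\newblock Asymptotic analysis of an approximate model for time harmonic waves in media with thin slots.
\newblock {\em ESAIM Math. Model. Numer. Anal.}, 40(1):63--97, 2006.

\end{thebibliography}

\end{document}
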